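\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}

\setlist{itemsep=1pt,topsep=3pt,parsep=0pt}
\newcommand{\para}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\delta}
\newcommand{\lam}{\lambda}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\fC}{\mathfrak C}

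\title{Smooth well-balanced orientations of arbitrary infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assem, Mahmoud and Miraftab recently proved Nash-Williams' conjecture that every infinite multigraph has a
well-balanced orientation. When there are only countably many edges, their orientation is also smooth and, in the
$2$-edge-connected case, crosses each infinite cut infinitely often in both directions. They left open whether
smoothness can be achieved for all multigraphs. We show that it can, and that every infinite cut without bridges
can at the same time be given as many arcs in each direction as it has edges.

Our orientation has two further properties, which are new for countable graphs too. It is well-balanced between
undominated ends as well as between vertices, and it preserves every infinite local vertex-connectivity. The proof
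constructs, in any graph, edge-disjoint finite bridgeless subgraphs that meet every infinite bond as often as
possible, even after vertices have been deleted. We also show that Nash-Williams' theorem on orienting a graph and
a subgraph simultaneously fails for an infinite graph of maximum degree five.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Orientations of finite graphs}

Write $\lam_G(x,y)$ for the largest number of edge-disjoint paths between two vertices $x,y$ of a graph $G$. An
orientation $D$ of $G$ is \emph{well-balanced} if it contains $\lfloor\lam_G(x,y)/2\rfloor$ arc-disjoint directed
paths from $x$ to $y$ whenever $x\ne y$. It is \emph{smooth} if $|d^+_D(v)-d^-_D(v)|\le1$ for all vertices $v$ of
finite degree, and \emph{best-balanced} if it has both properties. By a theorem of Nash-Williams \cite{NW60}, all
finite graphs have best-balanced orientations. The best-known consequence is that edge-connectivity $2k$
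guarantees a $k$-arc-connected orientation.

Nash-Williams \cite{NW69} later stated that the orientation can be made best-balanced on a given subgraph as
well. Kir\'aly and Szigeti \cite{KSz06} proved this for any number of edge-disjoint subgraphs.

\subsection{The infinite problem}

These definitions apply to infinite graphs once we put $\lfloor\kappa/2\rfloor:=\kappa$ for infinite cardinals
$\kappa$. The existence of well-balanced orientations of infinite graphs was open from 1960 until the work of
Assem, Mahmoud and Miraftab \cite{AMM26}. They proved that every graph has one. For graphs with countably many edges
they obtained a smooth one, which for $2$-edge-connected graphs is moreover \emph{two-way infinite}: it has
infinitely many arcs in each direction in every infinite cut \cite[Thm.~3]{AMM26}. Neither addition is obtained
there for uncountable graphs, and the existence of smooth well-balanced orientations in general is left open
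\cite[Remark~9.9]{AMM26}.

An infinite graph also has connectivity between its ends, which well-balancedness does not measure. In a cubic
graph, for instance, the definition never asks for more than one directed path, although two ends may be joined
by any finite number of edge-disjoint double rays. To include this connectivity, call the vertices and the
undominated ends of $G$ its \emph{points}. (The definitions are recalled in Section~\ref{sec:points}. In a locally
finite graph all ends are undominated.) For distinct points $p,q$, a \emph{$p$--$q$ line} is
\begin{itemize}
\item a path between $p$ and $q$, if both are vertices;
\item a ray that starts at the vertex and belongs to the end, if one is a vertex and one is an end;
\item a double ray with a tail in $p$ and a tail in $q$, if both are ends.
\end{itemize}
Let $\lam_G(p,q)$ be the supremum of the sizes of families of edge-disjoint $p$--$q$ lines. In an orientation of
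$G$, a \emph{directed $p\to q$ line} is a $p$--$q$ line all of whose edges point from $p$ towards $q$.

\subsection{What changes beyond the countable theorem}

Uncountable graphs are treated in \cite{AMM26} through a decomposition into countable subgraphs, which are
oriented independently. This gives no control over a vertex that lies in several parts. For uncountable cuts
one also wants more than infinitely many arcs each way. We call an infinite cut $B$ \emph{balanced} in an
orientation if it contains $|B|$ arcs in each direction.

Deleting vertices causes a separate difficulty, already in countable graphs. Join $x$ to $y$ by infinitely many
directed paths of length two with distinct middle vertices, and join a further vertex $z$ to both $x$ and $y$ by
infinitely many arcs in each direction. This orientation is smooth, well-balanced and two-way infinite. Yet every
directed path from $y$ to $x$ passes through $z$, whereas no finite set of vertices separates $x$ from $y$ in the
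graph.

\subsection{Results}

Graphs may have parallel edges but no loops, and no bound is placed on their cardinality. Distinct $x$--$y$ paths
are \emph{independent} if they share no inner vertex.

\begin{mainthm}[smooth orientations at every cardinality]\label{thm:main}
Every graph $G$ has an orientation $D$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For all distinct points $p,q$ there are $\lfloor\lam_G(p,q)/2\rfloor$ arc-disjoint directed $p\to q$ lines.
In particular, $D$ is well-balanced.
\item $D$ is smooth, and $d^+_D(v)=d^-_D(v)=d_G(v)$ for every vertex $v$ of infinite degree.
\item Every infinite cut of $G$ that contains no bridge is balanced.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[deleting vertices]\label{thm:vertex}
The orientation in Theorem~\ref{thm:main} can be chosen so that, in addition:
\begin{enumerate}[label=\textup{(\roman*)}]
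\item for every $S\subseteq V(G)$, every infinite bond $B$ of $G-S$ with $|B|>|S|$ is balanced;
\item for every infinite cardinal $\kappa$ and all vertices $x\ne y$ joined by $\kappa$ independent paths in $G$,
there are $\kappa$ independent directed $x\to y$ paths in $D$.
\end{enumerate}
\end{mainthm}

\begin{mainthm}[simultaneous orientations]\label{thm:simul}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Given finitely many edge-disjoint finite subgraphs of $G$, the orientation in Theorems~\ref{thm:main}
and~\ref{thm:vertex} can be chosen to be best-balanced on each of them.
\item There is a $4$-edge-connected graph $G$ of maximum degree five, with a family of edge-disjoint cycles, such
that no $2$-arc-connected orientation of $G$ is well-balanced on all of these cycles, and none is well-balanced on
their union.
\end{enumerate}
\end{mainthm}

Theorem~\ref{thm:main} contains the three main theorems of \cite{AMM26} and answers the question of
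\cite[Remark~9.9]{AMM26}. Its proof does not use those theorems. The statement about ends is new already for
locally finite graphs, and Theorem~\ref{thm:vertex} is new already for countable graphs. The exclusion of bridges
and the inequality $|B|>|S|$ are both necessary (Remark~\ref{rem:sharp}). By Theorem~\ref{thm:simul}(ii), the
simultaneous theorems of \cite{NW69,KSz06} do not extend to infinite graphs: in Theorem~\ref{thm:simul}(i) one can
allow neither infinitely many finite subgraphs nor a single infinite one.

\subsection{Previous work}

A detailed history of the problem is given in \cite[\S1.5]{AMM26}. We recall the parts that bear on our results.

\para{The weak conjecture.} Thomassen \cite{Th16} showed that an infinite graph has a $k$-arc-connected
orientation if it is $8k$-edge-connected. Assem, Koloschin and Pitz \cite{AKP25} lowered this to $4k$, and to $2k$
for locally finite graphs with countably many ends. Assem and Richter \cite{AR25} reached $2k+1$ in general.
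Thomassen also stated that $2$-edge-connected graphs have strongly connected two-way infinite orientations
\cite[Thm.~11]{Th16}; see \cite[\S1.5]{AMM26} on the uncountable case of that statement.

\para{Decompositions.} Laviolette \cite{La05} proved that every graph has a bond-faithful decomposition into
countable graphs. Soukup \cite{So11} obtained such decompositions for all infinite cardinals by means of chains of
elementary submodels. Pitz and Stegemann \cite{PS26} used Laviolette's theorem to reduce the existence of
well-balanced orientations to countable graphs, and they settled the rayless case. Our induction on the
cardinality adapts Soukup's method to the bonds of vertex-deleted subgraphs.

\para{Ends.} Edge-disjoint rays and double rays between vertices and ends of undirected graphs are studied in
\cite{BS07,JJKKM21,AuR24}, and Reich \cite{Re26} proves a Menger theorem for ends of digraphs. Our
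Lemma~\ref{lem:lines} is a limit argument of the kind familiar from this subject. Aurichi, Magalh\~aes and Pinto
\cite{AMP26} constructed orientations of finitely separated graphs that are well-balanced with respect to
topological paths, which may pass through ends. Our lines may start or finish at an end, but never pass through one.

\para{The strong conjecture.} The closest work is \cite{AMM26}, and we take its central idea from it. One chooses
edge-disjoint finite bridgeless subgraphs, the \emph{cores}, before orienting anything. The Kir\'aly--Szigeti
theorem and compactness then give an orientation that behaves well on the cores and on the finite cuts
simultaneously. In \cite{AMM26} the cores come from a tree of nested pieces that exhausts a countable graph. What
is new here is the property that we require of the cores, and their construction.

\subsection{The idea of the proof}

\para{Meeting the infinite bonds.} Cuts decompose into bonds, and finite bonds are accessible to compactness. If
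an infinite bond $B$ meets $|B|$ cores, then it is balanced, since each of these cores crosses it in both
directions. This is all we ask of the cores. The basic observation is that for every finite edge set $F$, a single
finite bridgeless subgraph avoiding $F$ meets all the infinite bonds that meet $F$ (Lemma~\ref{lem:block}).
Successive applications of this lemma need only be edge-disjoint. In a countable graph we can therefore apply it
in turn to all the graphs $G-S$ with $S$ finite.

\para{Uncountable graphs.} We divide an uncountable graph into a well-ordered sequence of smaller graphs and
choose cores in each. A bond that meets a sufficiently large member of the sequence finds all the cores it needs
there. Any other infinite bond is spread over many members, and it meets a cycle that was reserved in each of them.

\para{One compactness argument.} Only when all cores have been chosen do we orient $G$, in a single step.
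Smoothness is thus imposed on $G$ itself, and no imbalances can accumulate. The finite problems live on finite
subgraphs of $G$, with an extra vertex for each end that is involved.

\subsection{Organization}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:two} reduces the connectivity statements to two
conditions on cuts. Section~\ref{sec:cores} constructs the cores, and Section~\ref{sec:compact} proves
Theorems~\ref{thm:main}, \ref{thm:vertex} and~\ref{thm:simul}(i). Section~\ref{sec:examples} gives the example for
Theorem~\ref{thm:simul}(ii) and some remarks. The passage from paths to lines is proved in
Appendix~\ref{app:lines}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We work in ZFC. Let $G=(V,E)$ be a graph and $A\subseteq V$. The \emph{cut} $\bd(A)=\bd_G(A)$ consists of the edges
between $A$ and $V\setminus A$, and $N(A)$ is the set of vertices outside $A$ with a neighbour in $A$. In an
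orientation $D$, the arcs leaving $A$ form $\bd^+_D(A)$. Paths and cycles are finite, and two parallel edges form a
cycle, called a \emph{digon}. A \emph{bridge} is an edge that lies on no cycle. A \emph{bridgeless} graph need not
be connected. A subgraph \emph{meets} an edge set if it contains one of its edges.

A nonempty vertex set is \emph{connected} if it induces a connected subgraph. If the vertex set of a component of
$G$ is partitioned into two connected sets $X$ and $Y$, then $\bd(X)=\bd(Y)$ is a \emph{bond} with \emph{sides} $X$
and $Y$. A bond $B\subseteq\bd(A)$ is \emph{aligned} with $A$ if its sides can be named $X,Y$ so that every edge of
$B$ runs between $X\cap A$ and $Y\setminus A$. An arc of $B$ then leaves $A$ exactly when it leaves $X$.

\begin{lemma}[bonds]\label{lem:bonds}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every cut $\bd(A)$ is a disjoint union of bonds aligned with $A$. If $P\subseteq A$ and
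$Q\subseteq V\setminus A$ are connected sets in the same component of $G$, then one of these bonds has
$P\subseteq X$ and $Q\subseteq Y$.
\item Let $T\subseteq V$ meet both sides of a bond $B$, and let $e\in B$. Then some path has both endvertices in
$T$, has no inner vertex in $T$, and meets $B$ exactly in $e$. Its endvertices lie on opposite sides of $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $C$ be the vertex set of a component of $G[A]$, and let $Y$ be the vertex set of a component of $G-C$
adjacent to $C$. The union $X$ of $C$ with all other components of $G-C$ adjacent to $C$ is connected. So the
edges between $C$ and $Y$ form a bond with sides $X,Y$. It is aligned with $A$ because $N(C)\cap A=\emptyset$.
Every edge of $\bd(A)$ arises from exactly one pair $(C,Y)$. For the second assertion take $C\supseteq P$ and
$Y\supseteq Q$.

(b) Extend $e$, inside each of the two sides, by a shortest path to $T$.
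\end{proof}

\subsection{Points and Menger's theorem}\label{sec:points}

Two rays are equivalent if, for every finite $Z\subseteq V$, they have tails in the same component of $G-Z$. The
equivalence classes are the \emph{ends} of $G$. For an end $p$, we denote the vertex set of that component by
$C(Z,p)$. The end $p$ is \emph{undominated} if for every vertex $z$ there is a finite set $Z_z\subseteq
V\setminus\{z\}$ with $z\notin C(Z_z,p)$. Ends always refer to the undirected graph $G$.

Let $p$ be an undominated end, let $Z$ be finite, and put $C:=C(Z\cup\bigcup_{z\in Z}Z_z,\,p)$. No $z\in Z$ has a
neighbour in $C\subseteq C(Z_z,p)$. Hence
\begin{equation}\label{eq:shrink}
N(C)\text{ is finite}\qquad\text{and}\qquad C\cup N(C)\subseteq C(Z,p).
\end{equation}

\begin{construction}[neighbourhoods of two points]\label{con:nbhd}
Let $p\ne q$ be points of the same component of $G$. Take a finite set $Z$ of vertices of this component that
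contains those of $p,q$ that are vertices, and that satisfies $C(Z,p)\ne C(Z,q)$ if both are ends. If $p$ is a
vertex, put $P_n:=\{p\}$ and $P_n^\circ:=\emptyset$ for all $n\ge0$. If $p$ is an end, apply \eqref{eq:shrink}
repeatedly to obtain sets $P_n^\circ=C(Z_n,p)$, with $Z_n$ finite, such that the sets
$P_n:=P_n^\circ\cup N(P_n^\circ)$ satisfy
\[P_0\subseteq C(Z,p)\qquad\text{and}\qquad P_{n+1}\subseteq P_n^\circ .\]
Define $Q_n$ and $Q_n^\circ$ from $q$ in the same way.
\end{construction}

The sets $P_n$ and $Q_n$ are connected and disjoint, and every $p$--$q$ line has a vertex in each. The set
$\partial P_n:=P_n\setminus P_n^\circ$ is finite. If $p$ is an end, then by induction all vertices of $P_n$ have
distance greater than $n$ from $Z$, so $\bigcap_nP_n=\emptyset$. Every finite vertex set therefore misses some
$P_n$, and so a ray with a tail in every $P_n$ belongs to $p$.

For disjoint vertex sets $P,Q$, a \emph{$P\to Q$ path} is a directed path that meets $P$ exactly in its first
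vertex and $Q$ exactly in its last. We use Menger's theorem in the following standard form. It follows, for
example, from \cite[Lemma~2.2]{AMM26} by identifying each of $P$ and $Q$ to a single vertex.

\begin{lemma}[Menger's theorem]\label{lem:menger}
Let $P,Q$ be disjoint nonempty vertex sets of a digraph $D$, and let $\kappa$ be a finite or infinite cardinal. If
$|\bd^+_D(A)|\ge\kappa$ whenever $P\subseteq A\subseteq V(D)\setminus Q$, then $D$ has $\kappa$ arc-disjoint
$P\to Q$ paths.
\end{lemma}

The next lemma is proved in Appendix~\ref{app:lines}. It is trivial when $p$ and $q$ are both vertices.

\begin{lemma}[from paths to lines]\label{lem:lines}
In the setting of Construction~\ref{con:nbhd}, let $D$ be an orientation of $G$ and let $\kappa$ be a cardinal. If
$D$ has $\kappa$ arc-disjoint $P_n\to Q_n$ paths for every $n$, then it has $\kappa$ arc-disjoint directed
$p\to q$ lines.
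\end{lemma}

\section{Two conditions, and what they imply}\label{sec:two}

\subsection{The conditions}

Suppose that $\bd(A)$ is finite. A point \emph{lies in} $A$ if it is a vertex of $A$ or an end whose rays have
tails in $A$. Every point lies in exactly one of $A$ and $V\setminus A$. If $p$ lies in $A$ and $q$ does not, then
every $p$--$q$ line meets $\bd(A)$, so $\lam_G(p,q)$ is finite. We consider two conditions on an orientation $D$
of $G$.
\begin{itemize}[leftmargin=3.5em]
\item[(Fin)] If $\bd(A)$ is finite, the point $p$ lies in $A$ and the point $q$ does not, then
$|\bd^+_D(A)|\ge\lfloor\lam_G(p,q)/2\rfloor$.
\item[(Inf)] For every $S\subseteq V$, every infinite bond $B$ of $G-S$ with $|B|>|S|$ is balanced.
\end{itemize}

\begin{lemma}[cut criterion]\label{lem:criterion}
Let $D$ satisfy \textup{(Fin)} and \textup{(Inf)}, and let $\kappa$ be an infinite cardinal.
\begin{enumerate}[label=\textup{(\alph*)}]
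\item For all distinct points $p,q$ there are $\lfloor\lam_G(p,q)/2\rfloor$ arc-disjoint directed $p\to q$ lines.
\item A cut that contains $\kappa$ edges other than bridges has at least $\kappa$ arcs in each direction.
\item If $G$ has $\kappa$ independent $x$--$y$ paths, then $D$ has $\kappa$ independent directed $x\to y$ paths.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $p$ and $q$ belong to the same component. Take $P_n,Q_n$ from
Construction~\ref{con:nbhd}, and let $P_n\subseteq A\subseteq V\setminus Q_n$. Lemma~\ref{lem:bonds}(a) gives a
bond $B$ aligned with $A$, with sides $X\supseteq P_n$ and $Y\supseteq Q_n$. Every $p$--$q$ line meets $B$, so
$|B|\ge\lam_G(p,q)$. At least $\lfloor\lam_G(p,q)/2\rfloor$ arcs of $B$ leave $X$: this follows from (Fin) if $B$
is finite, and from (Inf) with $S=\emptyset$ otherwise. These arcs leave $A$. Now apply Lemmas~\ref{lem:menger}
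and~\ref{lem:lines}.

(b) Decompose the cut $\bd(A)$ into aligned bonds, and discard those with only one edge, as these are bridges. At
least $\kappa$ edges remain. An edge $xy$ of a remaining bond lies on a cycle, so $\lam_G(x,y)\ge2$. By (Fin), each
remaining finite bond therefore contains an arc leaving $A$. By (Inf), each infinite bond $B$ contains $|B|$ such
arcs. It follows that $\bd^+_D(A)$ is infinite and that $\kappa\le\aleph_0\cdot|\bd^+_D(A)|=|\bd^+_D(A)|$. The same
argument applies to $V\setminus A$.

(c) Let $\cP$ be a maximal family of independent directed $x\to y$ paths, and suppose that $|\cP|<\kappa$. Let $S$
be the set of their inner vertices and $F$ the set of their arcs; then $|S|,|F|<\kappa$. Let $A$ be the set of
vertices reachable from $x$ in $D-S-F$. By maximality, $y\notin A$. The graph $G-S$ still has $\kappa$ independent
$x$--$y$ paths. So Lemma~\ref{lem:bonds}(a) gives a bond of $G-S$ that is aligned with $A$ and separates $x$ from
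$y$, and this bond has at least $\kappa$ edges. By (Inf), at least $\kappa$ arcs of $D-S$ leave $A$. But all such
arcs lie in $F$, a contradiction.
\end{proof}

\subsection{The plan}

Each instance of (Fin) concerns finitely many edges. The following notion lets us obtain (Inf) from requirements
of the same kind.

\begin{definition}[core system]\label{def:cores}
A \emph{core system} of $G$ is a set of pairwise edge-disjoint finite bridgeless subgraphs of $G$, its
\emph{cores}, with the following property. For every $S\subseteq V$ and every infinite bond $B$ of $G-S$ with
$|B|>|S|$, there are $|B|$ cores that lie in $G-S$ and meet $B$.
\end{definition}

\begin{lemma}[cores balance the bonds]\label{lem:coresuffice}
An orientation that is well-balanced on every core of a core system satisfies \textup{(Inf)}.
\end{lemma}
\begin{proof}
Let $B$ be a bond of $G-S$, and let $K\subseteq G-S$ be a core containing an edge $xy\in B$. Since
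$\lam_K(x,y)\ge2$, the core contains directed paths from $x$ to $y$ and from $y$ to $x$. Hence it contains an arc of
$B$ in each direction. Different cores supply different arcs.
\end{proof}

It remains to find a core system, and then a smooth orientation that satisfies (Fin) and is well-balanced on
the cores.

\section{The cores}\label{sec:cores}

We show that every graph has a core system. For the sake of the induction we prove slightly more.

\begin{theorem}[core systems exist]\label{thm:cores}
Let $\mu$ be an infinite cardinal, and let $G$ be a graph with at most $\mu$ vertices and edges. Let $\fC$ be a
set of at most $\mu$ families, each consisting of $\mu$ pairwise edge-disjoint cycles of $G$. Then $G$ has a core
system that contains a cycle from each family in $\fC$.
\end{theorem}

The set $\fC$ may be empty. The proof is by induction on $\mu$.

\subsection{Countable graphs}

The first lemma holds at every cardinality.

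\begin{lemma}[blocking lemma]\label{lem:block}
Let $F$ be a finite set of edges of a graph $G$. Then $G-F$ has a finite bridgeless subgraph $K$, possibly empty,
that meets every infinite bond $B$ of $G$ with $B\cap F\ne\emptyset$.
\end{lemma}
\begin{proof}
Let $T$ be the set of endvertices of the edges in $F$. For any two vertices of $T$ in the same component of $G-F$,
fix a path between them in $G-F$. Let $J$ be the finite set of edges of these paths. For each edge of $J$ that
lies on a cycle of $G-F$, fix one such cycle. Let $K$ be the union of these cycles.

Let $B$ be a bond of $G$ that contains an edge of $F$ and no edge of $K$. We show that $B\subseteq F\cup J$, so
that $B$ is finite. Let $e\in B\setminus F$. As $T$ meets both sides of $B$, Lemma~\ref{lem:bonds}(b) gives a path
$R$ between vertices $s,t\in T$ that has no inner vertex in $T$ and meets $B$ exactly in $e$. Either $R$ is the
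single edge $e$, or each of its edges has an endvertex outside $T$. In both cases $R\subseteq G-F$. Hence $J$
contains an $s$--$t$ path. Since $s$ and $t$ lie on opposite sides of $B$, this path has an edge $b\in B$.

As $b\notin E(K)$, the edge $b$ is a bridge of $G-F$. It therefore lies on every $s$--$t$ path of $G-F$, and in
particular on $R$. Thus $e=b\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cores} for $\mu=\aleph_0$]
List the edges as $e_0,e_1,\dots$ and the families in $\fC$ as $\cC_0,\cC_1,\dots$; either list may be finite. Let
$S_0,S_1,\dots$ be a sequence in which every finite vertex set occurs infinitely often.

At step $n$, let $F_n$ be the finite set consisting of the edges $e_i$ with $i\le n$ and the edges of all cores
chosen earlier. Apply Lemma~\ref{lem:block} to $G-S_n$ and $F_n\cap E(G-S_n)$. Take the resulting graph $K_n$ as a
core, unless it is empty. If $\cC_n$ is defined, take as a further core a cycle of $\cC_n$ that has no edge in the
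finite set $F_n\cup E(K_n)$.

The cores are edge-disjoint. Let $B$ be an infinite bond of $G-S$ with $|S|<|B|=\aleph_0$. There are infinitely
many $n$ with $S_n=S$ and $B\cap F_n\ne\emptyset$. For each of them, $K_n$ lies in $G-S$ and meets $B$.
\end{proof}

\subsection{A chain of smaller graphs}\label{sec:chain}

Now let $\mu>\aleph_0$, and assume Theorem~\ref{thm:cores} for all smaller infinite cardinals. We use elementary
submodels; see \cite{So11} for an introduction. Fix a regular cardinal $\theta$ so large that $H(\theta)$, the
collection of sets of hereditary cardinality less than $\theta$, contains $\mu$, $G$, $\fC$ and all families of
paths and cycles of $G$. Write $V\cup E\cup\fC\subseteq\{z_\alpha:\alpha<\mu\}\subseteq H(\theta)$, and put
$\mu_\alpha:=\max(|\alpha|,\aleph_0)$ for $\alpha<\mu$. Note that $\mu_{\alpha+1}=\mu_\alpha<\mu$.

Let $M_0:=\emptyset$. By the L\"owenheim--Skolem theorem, choose an elementary submodel $M_{\alpha+1}$ of
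$H(\theta)$ of size $\mu_\alpha$ with
\[M_\alpha\cup\{M_\alpha,\alpha,z_\alpha,G\}\subseteq M_{\alpha+1},\]
and take unions at limit ordinals. For $1\le\alpha<\mu$, the set $M_\alpha$ is an elementary submodel of size
$\mu_\alpha$, and $\mu_\alpha\subseteq M_\alpha$. For each $X\in M_\alpha$ it contains a bijection from $|X|$ onto
$X$. Consequently,
\begin{equation}\label{eq:model}
X\in M_\alpha\quad\Longrightarrow\quad
\begin{cases}X\subseteq M_\alpha&\text{if }|X|\le\mu_\alpha,\\
|X\cap M_\alpha|=\mu_\alpha&\text{otherwise.}\end{cases}
\end{equation}
If an edge belongs to $M_\alpha$, so do its endvertices. If a path or cycle belongs to $M_\alpha$, so do all its
vertices and edges.

Let $G_\alpha$ be the graph with vertex set $V\cap M_{\alpha+1}$ and edge set
$E\cap(M_{\alpha+1}\setminus M_\alpha)$. Every edge of $G$ lies in exactly one $G_\alpha$. An
\emph{$\alpha$-jump} is a path of $G$ between two distinct vertices of $M_\alpha$ that has no edge and no inner
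vertex in $M_\alpha$.

\begin{lemma}[jumps can be repeated]\label{lem:jump}
Suppose that $x$ and $y$ are joined by an $\alpha$-jump. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item there are $\mu_\alpha$ independent $x$--$y$ paths with all their vertices and edges in $M_\alpha$;
\item there are $\mu_\alpha$ independent $\alpha$-jumps between $x$ and $y$ in $G_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $x,y\in M_\alpha$, we have $\alpha\ge1$. By elementarity, some maximal family $\cP$ of independent $x$--$y$
paths of $G$ is an element of $M_\alpha$. If $|\cP|\le\mu_\alpha$, then $\cP\subseteq M_\alpha$ by
\eqref{eq:model}, and the given jump could be added to $\cP$. So $|\cP|>\mu_\alpha$, and the paths in
$\cP\cap M_\alpha$ prove (a).

At most $\mu_\alpha$ members of $\cP$ have an edge or an inner vertex in $M_\alpha$. The remaining members form a
family $\cP'$ of more than $\mu_\alpha$ independent $\alpha$-jumps. This family is definable from $\cP$ and
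$M_\alpha$, so it is an element of $M_{\alpha+1}$. By \eqref{eq:model}, $\mu_\alpha$ of its members belong to
$M_{\alpha+1}$, and these lie in $G_\alpha$.
\end{proof}

\subsection{The induction step}

\begin{proof}[Proof of Theorem~\ref{thm:cores} for $\mu>\aleph_0$]
For each $\alpha<\mu$, let $\fC_\alpha$ consist of the following families of $\mu_\alpha$ edge-disjoint cycles of
$G_\alpha$.
\begin{enumerate}[label=(\arabic*)]
\item For each pair $x,y$ joined by an $\alpha$-jump, take the cycles obtained by grouping the jumps of
Lemma~\ref{lem:jump}(b) into pairs. Each of these cycles passes through $x$ and $y$, and all its other vertices
lie in $M_{\alpha+1}\setminus M_\alpha$.
\item For each $\cC\in\fC\cap M_{\alpha+1}$, take the cycles of $\cC$ that lie in $G_\alpha$. There are
$\mu_\alpha$ of them by \eqref{eq:model}, because the set of cycles of $\cC$ with no edge in $M_\alpha$ has size
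$\mu$ and is an element of $M_{\alpha+1}$.
\end{enumerate}
We have $|\fC_\alpha|\le\mu_\alpha$. By induction, $G_\alpha$ has a core system $\cK_\alpha$ with a cycle from each
family in $\fC_\alpha$. The members of $\cK:=\bigcup_{\alpha<\mu}\cK_\alpha$ are edge-disjoint, and by (2) they
include a cycle from each family in $\fC$.

Let $B$ be an infinite bond of $G-S$, with $\kappa:=|B|>|S|$. We must find $\kappa$ members of $\cK$ that lie in
$G-S$ and meet $B$.

\emph{Case 1: some $G_\alpha$ with $\mu_\alpha\ge\kappa$ meets $B$.} The set $B\cap E(G_\alpha)$ is a nonempty cut
of $G_\alpha-S$, so it contains a bond $B'$ of that graph. It suffices to show that $|B'|=\kappa$, for then
$\cK_\alpha$ supplies the required cores. Suppose that $|B'|<\kappa$. Then $|S|+|B'|<\mu_\alpha$, so among any
$\mu_\alpha$ independent paths between two vertices of $G-S$ there is one that avoids both $S$ and $B'$.

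Assume first that both sides of $B'$ contain a vertex of $M_\alpha$. Lemma~\ref{lem:bonds}(b), applied in
$G_\alpha-S$, gives an $\alpha$-jump between the two sides. By Lemma~\ref{lem:jump}(b), its endvertices are also
joined by a path in $G_\alpha-S-B'$. This is impossible.

So some side $X'$ of $B'$ is disjoint from $M_\alpha$. Let $H$ be the subgraph of $G-S$ formed by its vertices and
edges in $M_{\alpha+1}$. No edge in $M_\alpha$ has an endvertex in $X'$, and therefore
\[\bd_H(X')=B'.\]
Take an edge $uv\in B'$. Since $B'$ is a proper subset of the bond $B$, there is a $u$--$v$ path in $G-S-B'$. Its
vertices in $M_{\alpha+1}$ divide it into edges of $H-B'$ and $(\alpha+1)$-jumps. By Lemma~\ref{lem:jump}(a), each
of these jumps can be replaced by a path in $H-B'$. We obtain a $u$--$v$ walk in $H-B'$, although exactly one of
$u,v$ lies in $X'$. This contradiction shows that $|B'|=\kappa$.

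\emph{Case 2: every $G_\alpha$ that meets $B$ has $\mu_\alpha<\kappa$.} Fix one such $\alpha$. Then $\kappa$ is
uncountable and $\alpha<\kappa\le\mu$. Consider any of the $\kappa$ ordinals $\beta$ with $\alpha<\beta<\kappa$.
The set $M_\beta$ contains an edge of $B$, and hence a vertex of each side of $B$. As $|M_\beta|<\kappa$, there is
also an edge $e\in B\setminus M_\beta$. Lemma~\ref{lem:bonds}(b), applied to $e$ in $G-S$, gives a $\beta$-jump
between vertices $x_\beta,y_\beta\notin S$ on opposite sides of $B$.

By (1), $\cK_\beta$ contains a cycle $C_\beta$ through $x_\beta$ and $y_\beta$ whose other vertices lie in
$M_{\beta+1}\setminus M_\beta$. Each vertex of $S$ thus lies on at most one of the cycles $C_\beta$. Since
$|S|<\kappa$, there remain $\kappa$ cycles $C_\beta$ in $G-S$. Each of them visits both sides of $B$, and so
meets $B$.
\end{proof}

\section{The finite engine and compactness}\label{sec:compact}

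\subsection{Orienting finite cuts and finite subgraphs}

As in \cite{AMM26}, the only orientation theorem that we need is the following.

\begin{theorem}[Kir\'aly and Szigeti {\cite[Thm.~8]{KSz06}}]\label{thm:KSz}
Let $H_1,\dots,H_s$ be pairwise edge-disjoint subgraphs of a finite graph $H$. Then $H$ has a best-balanced
orientation whose restriction to each $H_i$ is best-balanced.
\end{theorem}

In \cite{KSz06} the subgraphs are spanning and partition $E(H)$. The form above follows by adding isolated
vertices and treating the unused edges as one more subgraph. No connectivity is assumed.

\begin{proposition}[compactness]\label{prop:compact}
Let $\cH$ be any set of pairwise edge-disjoint finite subgraphs of a graph $G$. Then $G$ has a smooth orientation
that satisfies \textup{(Fin)} and is best-balanced on every member of $\cH$.
\end{proposition}
\begin{proof}
There is one requirement for each triple $(A,p,q)$ as in (Fin), one for each vertex of finite degree, and one for
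each member of $\cH$. Each depends on finitely many edges, and so defines a closed subset of the compact space
$\{0,1\}^E$ of orientations. It is therefore enough to satisfy finitely many of them. Let these be given by triples
$(A_i,p_i,q_i)$ for $1\le i\le r$, a finite set $W$ of vertices of finite degree, and $H_1,\dots,H_s\in\cH$.

Choose a finite subgraph $G_0\subseteq G$ that contains all the cuts $\bd(A_i)$, all the graphs $H_j$, the vertices
of $W$ with all their edges, and those $p_i$ and $q_i$ that are vertices. For each $i$, fix $\lam_G(p_i,q_i)$
edge-disjoint $p_i$--$q_i$ lines; this is a finite number. We turn these lines into paths as follows.

If $p_i$ is a vertex, put $p_i^*:=p_i$. If $p_i$ is an end, introduce a new vertex $p_i^*$. On each of the lines
fixed for $i$, choose a tail that belongs to $p_i$ and has no vertex in $G_0$. Keep its first vertex $w$, and
replace the rest of the tail by a new edge $wp_i^*$. Treat $q_i$ in the same way. The two tails chosen on a double
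ray are disjoint, since an edge of $\bd(A_i)$ lies between them. Let $H$ be the finite graph consisting of $G_0$,
the new vertices and all the resulting paths. Then
\[\lam_H(p_i^*,q_i^*)\ge\lam_G(p_i,q_i)\qquad(1\le i\le r).\]

Let $A_i^*$ consist of $A_i\cap V(H)$ and all those new vertices whose corresponding end lies in $A_i$. Then
$p_i^*\in A_i^*$ and $q_i^*\notin A_i^*$. No chosen tail, whichever triple it comes from, meets $\bd(A_i)$. Its
first vertex is thus in $A_i$ exactly when its end lies in $A_i$. Hence no new edge belongs to $\bd_H(A_i^*)$, and
$\bd_H(A_i^*)=\bd_G(A_i)$.

Orient $H$ by Theorem~\ref{thm:KSz}, applied to $H_1,\dots,H_s$. Let $D$ be any orientation of $G$ that agrees with
this one on $E\cap E(H)$. At least $\lfloor\lam_H(p_i^*,q_i^*)/2\rfloor$ arcs of $H$ leave $A_i^*$, and these are
arcs of $D$ leaving $A_i$. The vertices of $W$ have the same edges in $H$ as in $G$, so $D$ is smooth at them.
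Finally, $D$ is best-balanced on each $H_j$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:vertex} and \ref{thm:simul}(i)}

\begin{proof}
Let $H_1,\dots,H_s$, where $s\ge0$, be edge-disjoint finite subgraphs of $G$. Take a core system of $G$ from
Theorem~\ref{thm:cores}.

The bridges of $G$ form a forest; choose a root in each of its components. At every vertex $v$ incident with
infinitely many bridges, group the bridges from $v$ to its children into pairs. Each pair is a path of length two,
which we call a \emph{cherry} with centre $v$. The cherries are pairwise edge-disjoint. They share no edge with a
core, because the edges of cores lie on cycles.

Discard the finitely many cores and cherries that share an edge with some $H_j$. The remaining cores still form
a core system. Let $\cH$ consist of these cores, the remaining cherries and $H_1,\dots,H_s$, and let $D$ be the
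orientation given by Proposition~\ref{prop:compact}.

Then $D$ is smooth, is best-balanced on each $H_j$, and satisfies (Fin). By Lemma~\ref{lem:coresuffice} it
satisfies (Inf), which is Theorem~\ref{thm:vertex}(i). Parts (a), (b) and (c) of Lemma~\ref{lem:criterion} give
Theorem~\ref{thm:main}(i), Theorem~\ref{thm:main}(iii) and Theorem~\ref{thm:vertex}(ii), respectively.

It remains to consider a vertex $v$ of infinite degree $\kappa$. If $\kappa$ of its edges are not bridges, then
$d^+_D(v)=d^-_D(v)=\kappa$ by Lemma~\ref{lem:criterion}(b). Otherwise $v$ is the centre of $\kappa$ cherries in
$\cH$. Each of these is oriented smoothly, so it has one arc entering $v$ and one leaving $v$. Again
$d^+_D(v)=d^-_D(v)=\kappa$.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

\subsection{Simultaneous orientations need not exist}

Proposition~\ref{prop:compact} accepts any family of edge-disjoint finite subgraphs, but it speaks only of finite
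cuts. In the following graph a family of digons, together with the finite cuts, forces all edges of an infinite
cut to point the same way.

\begin{construction}\label{con:example}
For each $n\in\mathbb Z$ take four vertices $a_n,u_n,v_n,w_n$, which form \emph{level} $n$. Let $H$ be the union of
digons on the pairs $a_na_{n+1}$, $u_nw_n$ and $v_nw_n$, for all $n$. Obtain $G$ from $H$ by adding the paths
\[R_n:=\begin{cases}a_n\,u_n\,v_{n+1}\,w_{n+2}&\text{for even }n,\\
a_n\,u_n\,v_{n-1}\,w_{n-2}&\text{for odd }n\end{cases}\]
(Figure~\ref{fig:example}). Every vertex lies on exactly one of these paths. The vertices $u_n,v_n$ have degree
four, and the vertices $a_n,w_n$ have degree five.
\end{construction}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.9cm,y=0.85cm,vx/.style={circle,fill=black,inner sep=1.4pt}]
\foreach \n in {0,...,5}{
  \node[vx] (a\n) at (\n,3) {}; \node[vx] (u\n) at (\n,2) {};
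  \node[vx] (w\n) at (\n,1) {}; \node[vx] (v\n) at (\n,0) {};
  \node[font=\scriptsize] at (\n,3.45) {$\n$};
  \draw (u\n) to[bend left=20] (w\n); \draw (u\n) to[bend right=20] (w\n);
  \draw (v\n) to[bend left=20] (w\n); \draw (v\n) to[bend right=20] (w\n);
}
\foreach \n/\m in {0/1,1/2,2/3,3/4,4/5}{
  \draw (a\n) to[bend left=10] (a\m); \draw (a\n) to[bend right=10] (a\m);
}
\foreach \n/\m in {0/1,2/3,4/5}{
  \draw[very thick,red!75!black] (a\n)--(u\n)--(v\m);
  \draw[very thick,dashed,blue!70!black] (a\m)--(u\m)--(v\n);
}
\foreach \n/\m in {1/2,3/4}{
  \draw[very thick,red!75!black] (v\n)--(w\m);
  \draw[very thick,dashed,blue!70!black] (v\m)--(w\n);
}
\foreach \y/\t in {3/a,2/u,1/w,0/v}{\node at (-0.25,\y) {$\t$};}
\node at (-0.65,1.5) {$\cdots$}; \node at (5.45,1.5) {$\cdots$};
\end{tikzpicture}
\caption{Six levels of the graph of Construction~\ref{con:example}. The thin digons form $H$. The paths $R_n$ are
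solid for even $n$ and dashed for odd $n$.}\label{fig:example}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:simul}\textup{(ii)}]
Let $\Gamma_m$ be the cut between the levels $\le m$ and the levels $>m$. It has four edges: the digon
$a_ma_{m+1}$ and one edge from each of two paths. These paths are
\begin{equation}\label{eq:gaps}
R_{2j}\text{ and }R_{2j+1}\quad\text{if }m=2j,\qquad\qquad R_{2j}\text{ and }R_{2j+3}\quad\text{if }m=2j+1.
\end{equation}

\emph{$G$ is $4$-edge-connected.} Suppose that $|\bd(A)|\le3$ with $\emptyset\ne A\ne V$. The cut contains at most
one digon of $H$. If that digon is $u_nw_n$ or $v_nw_n$, move $u_n$ or $v_n$, respectively, to the other side. This
removes the digon from the cut and adds at most two path edges. Neither side becomes empty, since the moved
vertex has degree four. We may therefore assume that the cut splits no triple $\{u_n,v_n,w_n\}$.

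Contracting all triples gives the two-way infinite ladder with doubled rail edges and single rungs. Our cut
contains at most one pair of parallel rail edges. So one rail lies entirely on one side, and the other side
contains infinitely many vertices of the other rail. Then the cut contains infinitely many rungs, a contradiction.

\emph{The digons cannot all be directed cycles.} Suppose that they are, in a $2$-arc-connected orientation $D$ of
$G$. A cut with four edges has two arcs of $D$ in each direction. If it contains a digon, its other two edges
therefore cross it in opposite directions. Applied to $\bd(\{u_n\})$ and $\bd(\{v_n\})$ for all $n$, this shows
that every $R_n$ is a directed path.

Call $R_n$ \emph{outgoing} if it is directed away from $a_n$. An outgoing path moves to higher levels if $n$ is
even, and to lower levels if $n$ is odd. The two paths in \eqref{eq:gaps} cross $\Gamma_m$ in opposite directions
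and have indices of different parity. So both are outgoing or neither is. The pairs in \eqref{eq:gaps} link all
indices, so either every $R_n$ is outgoing or none is. But the cut $\bd(\{a_n:n\in\mathbb Z\})$ consists of the
edges $a_nu_n$. All its arcs thus have the same direction, a contradiction.

Finally, a well-balanced orientation of a digon is a directed cycle. A well-balanced orientation of $H$ also
makes every digon a directed cycle, because the two edges of a digon are the only paths in $H$ between its two
vertices. So the digons of $H$ are a family of cycles as required.
\end{proof}

In a finite $2k$-edge-connected graph, any orientation of edge-disjoint cycles as directed cycles extends to a
$k$-arc-connected orientation: apply Theorem~\ref{thm:KSz} and reverse cycles where necessary (compare
\cite[Thm.~5.1]{AKP25}). The example shows that this, too, fails for infinite graphs.

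\subsection{Further remarks}

\begin{remark}[the hypotheses on cuts]\label{rem:sharp}
In any orientation of an infinite star, infinitely many edges point towards the centre or infinitely many point
away from it. Such edges form an infinite cut that is not balanced. So bridges must be excluded in
Theorem~\ref{thm:main}(iii).

Next, let $\kappa$ be infinite, orient $K_{2,\kappa}$ arbitrarily, and let $x$ be a vertex of degree $\kappa$.
There are $\kappa$ neighbours of $x$ whose edges to $x$ all have the same direction. If $S$ is the set of all other
neighbours of $x$, these edges form a bond $B$ of $K_{2,\kappa}-S$ with $|B|\ge|S|$ that is not balanced. So the
inequality in Theorem~\ref{thm:vertex}(i) must be strict.
\end{remark}

\begin{remark}[what is not covered]
Theorem~\ref{thm:vertex}(ii) says nothing about finite vertex-connectivities. We also do not know whether
Theorem~\ref{thm:main}(i) extends to dominated ends. Such an end has no sequence of neighbourhoods as in
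Construction~\ref{con:nbhd}, so our passage from paths to lines does not apply to it.
\end{remark}

\appendix
\section{From paths to lines}\label{app:lines}

A limit of $P_n\to Q_n$ paths may escape to an end other than $p$ and $q$. We prevent this by first moving the paths
into a subgraph in which every ray belongs to $p$ or $q$.

\begin{proof}[Proof of Lemma~\ref{lem:lines}]
Put $U:=\bigcup_n(\partial P_n\cup\partial Q_n)$. Partition $E$ into \emph{layers} as follows. For each $n$, the
edges with an endvertex in $P_n^\circ$ and none in $P_{n+1}^\circ$ form a layer. The sets $Q_n^\circ$ define layers
in the same way, and all remaining edges form one more layer. Construction~\ref{con:nbhd} gives three facts.
\begin{itemize}
\item For each layer $L$, the set $U_L$ of vertices of $U$ incident with $L$ is finite.
\item A vertex is incident with at most two layers, and with at most one if it is not in $U$.
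\item A $P_n\to Q_n$ path runs from $\partial P_n$ to $\partial Q_n$ and avoids $P_n^\circ\cup Q_n^\circ$. So for
fixed $n$, all these paths lie in a fixed finite set of layers.
\end{itemize}
The vertices of $U$ divide a $P_n\to Q_n$ path into \emph{segments}. Each segment lies in a single layer $L$ and
joins two vertices of $U_L$. Call a set of arcs \emph{thin} if it has finite intersection with every layer.

\emph{Claim. Let $k$ be finite. If a thin set $E'$ contains $k$ arc-disjoint $P_n\to Q_n$ paths for every $n$, then
it contains $k$ arc-disjoint directed $p\to q$ lines.}

The set $E'$ is countable and has finitely many arcs at each vertex. Let $R_1^n,\dots,R_k^n$ be the given paths.
Pass to a subsequence of the indices $n$ along which, for each $j$, every arc lies on $R_j^n$ either eventually
always or eventually never. Let $R_j$ be the set of arcs of the first kind. The sets $R_1,\dots,R_k$ are disjoint.

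Each $R_j$ contains no cycle and has in- and out-degrees at most one. A vertex other than $p$ and $q$ is an
endvertex of $R_j^n$ for only finitely many $n$, so its in- and out-degree in $R_j$ agree. The components of $R_j$
are therefore directed paths, rays and double rays, with no endvertices other than $p$ and $q$. Since $E'$ is
thin, every ray in $E'$ has, for each $n$, a tail in $P_n$ or in $Q_n$. It thus belongs to $p$ or to $q$. So every
component of $R_j$ starts at $p$ or $q$ and finishes at $p$ or $q$.

The set $E'\cap\bd(P_0)$ is finite, as its arcs are incident with $\partial P_0$. Every $R_j^n$ leaves $P_0$ once
more than it enters it, and hence so does $R_j$. Some component of $R_j$ therefore leaves $P_0$ more often than
it enters it. This component is a directed $p\to q$ line, which proves the Claim.

\emph{Finite $\kappa$.} For each layer $L$, consider all lists of at most $\kappa|U_L|$ ordered pairs of vertices of
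$U_L$, with repetitions allowed. There are finitely many such lists. Whenever the pairs of a list can be joined by
arc-disjoint directed paths in $L$, fix one such system of paths. The arcs of all the fixed systems form a thin
set $E'$.

Any $\kappa$ arc-disjoint $P_n\to Q_n$ paths have at most $\kappa|U_L|$ segments in a layer $L$. In every layer,
replace these segments by the fixed system with the same endvertices. This gives $\kappa$ arc-disjoint directed
walks from $P_n$ to $Q_n$ in $E'$, each of which contains a $P_n\to Q_n$ path. Now apply the Claim.

\emph{Infinite $\kappa$.} Call a pair $(u,v)$ of distinct vertices of $U_L$ \emph{rich in $L$} if $L$ contains
$\kappa$ arc-disjoint directed $u\to v$ paths. By transfinite recursion, choose disjoint finite sets
$L_\xi\subseteq L$ for $\xi<\kappa$, each containing a directed $u\to v$ path for every pair $(u,v)$ that is rich in
$L$. This is possible because there are finitely many such pairs, and fewer than $\kappa$ arcs have been used
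before any step. The sets $E_\xi:=\bigcup_LL_\xi$ are thin and pairwise disjoint.

Fix $n$. For a $P_n\to Q_n$ path, record the endvertices and the layer of each of its segments, in order. Only
finitely many records are possible, so $\kappa$ of the given arc-disjoint paths have the same record. Every pair
in this record is rich in its layer. Hence each $E_\xi$ contains a $P_n\to Q_n$ path. As this holds for all $n$,
the Claim with $k=1$ gives a directed $p\to q$ line in each $E_\xi$.
\end{proof}

\end{document}
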